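\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{Area}

\title{A short proof of the invariance principle\\ for ergodic scale-free random environments}
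\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gwynne, Miller, and Sheffield proved that random walk in a planar environment which is
ergodic modulo scaling, and which satisfies a finite energy condition, converges to Brownian
motion in the quenched sense. We give a short proof of their theorem for general cell
configurations, with the same hypotheses and conclusions: convergence with the time
parameterization, recurrence, and sublinearity of the corrector. The original proof develops
an ergodic theory based on random dyadic decompositions of space and of time. We work
directly with the mass transport principle. In space, a one-sided density bound obtained from
a single transport takes the place of an ergodic theorem. In time, quantities which scale like
area obey an exact stationarity identity, to which the textbook proof of Birkhoff's theorem
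applies.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec-intro}

\subsection{Basic definitions}
\label{sec-definitions}

This paper gives a simpler proof of the main theorem of Gwynne, Miller, and
Sheffield~\cite{gms}. That theorem concerns random environments which look the same from
every point of the plane only after a random change of scale. We begin by recalling the
setting. All of the definitions in this subsection are due to~\cite{gms}.

\begin{defn} \label{def-cell}
A \emph{cell configuration} $\cH$ is a locally finite covering of $\C$ by compact connected
sets with non-empty interiors, called \emph{cells}, any two of which overlap in a set of zero
area. It comes with a graph structure, in which adjacent cells $H\sim H'$ must be distinct and
must intersect, and with a \emph{conductance} $\cc(H,H')=\cc(H',H)\in(0,\infty)$ on each edge.
\end{defn}

The graph need not be planar. For $A\subset\C$, let $\cH(A)$ be the subgraph induced by the
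cells which meet $A$. Let $H_z$ be a cell containing $z$; there is only one for Lebesgue-a.e.\
$z$. The maps $w\mapsto C(w-z)$, for $C>0$ and $z\in\C$, act on cell configurations by moving
the cells and keeping the conductances.

Consider a measurable function whose arguments are a cell configuration together with some
marked cells and points. We say that it has \emph{degree $k$} if it is multiplied by $C^k$
whenever a map $w\mapsto C(w-z)$ is applied to all of its arguments. Thus $\cc(H,H')$,
$\diam(H)$, and $\area(H)$ have degrees $0$, $1$, and $2$. Such a function may depend on the
whole configuration, although we usually drop $\cH$ from the notation.

\begin{defn} \label{def-ergodic}
A random cell configuration $\cH$ is \emph{translation invariant modulo scaling} if it
satisfies the \emph{mass transport principle}
\begin{equation} \label{eqn-mtp}
\E\left[\int_\C F(\cH,0,w)\,dw\right]=\E\left[\int_\C F(\cH,w,0)\,dw\right]
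\end{equation}
for every non-negative function $F(\cH,w_0,w_1)$ of degree $-2$. It is \emph{ergodic modulo
scaling} if, in addition, every event which is preserved by all of the maps
$\cH\mapsto C(\cH-z)$ has probability $0$ or $1$.
\end{defn}

Truncating $F$ at $n|w_0-w_1|^{-2}$ shows that $F$ may be allowed to take the value $\infty$.
Condition~\eqref{eqn-mtp} is one of four equivalent formulations offered
in~\cite[Definition~1.2]{gms}. For the reader who starts from one of the other three,
Appendix~\ref{sec-other} derives~\eqref{eqn-mtp} from each of them.

\subsection{Random walk on cells}
\label{sec-result}

For a cell $H$, set
\[
\pi(H):=\sum_{H'\sim H}\cc(H,H'),\qquad
\pi^*(H):=\sum_{H'\sim H}\frac1{\cc(H,H')},\qquad
\phi_0(H):=\frac1{\area(H)}\int_H z\,dz .
\]
We call $\phi_0(H)$ the \emph{center} of $H$. It is within distance $\diam(H)$ of every point
of $H$. We impose the following hypotheses on the random cell configuration $\cH$.
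\begin{enumerate}
\item \textbf{Ergodicity modulo scaling}, in the sense of Definition~\ref{def-ergodic}.
\label{hyp-ergodic}
\item \textbf{Finite expectation.}
$\displaystyle \E\left[\frac{\diam(H_0)^2}{\area(H_0)}\big(\pi(H_0)+\pi^*(H_0)\big)\right]<\infty$.
\label{hyp-moment}
\item \textbf{Connectedness along lines.} Almost surely, $\cH(L)$ is connected for every
horizontal or vertical segment $L$. \label{hyp-lines}
\end{enumerate}

Given $\cH$, let $Y=(Y_n)_{n\ge0}$ be the Markov chain started at $H_0$ which steps from $H$
to $H'\sim H$ with probability $\cc(H,H')/\pi(H)$. A function on $\cH$ is \emph{discrete
harmonic} if it is harmonic for this chain. We define a continuous-time walk $X$ by
\begin{equation} \label{eqn-clock}
\tau(H):=\frac{\area(H)}{\pi(H)},\qquad T_n:=\sum_{j=0}^{n-1}\tau(Y_j),\qquad
X_t:=Y_n\quad\text{for } T_n\le t<T_{n+1}.
\end{equation}

\begin{thm}[{\cite[Theorem~1.16]{gms}}] \label{thm-main}
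Under hypotheses~\ref{hyp-ergodic}--\ref{hyp-lines}, there is a deterministic positive
definite matrix $\Sigma$ such that a.s.\ the following hold.
\begin{enumerate}[(A)]
\item The random walk on $\cH$ is recurrent.
\item There is a discrete harmonic function $\phi_\infty:\cH\to\C$ with
\begin{equation} \label{eqn-sublinear}
\lim_{r\to\infty}\frac1r\max_{H\in\cH(B_r(0))}|\phi_\infty(H)-\phi_0(H)|=0 .
\end{equation}
\item For any choice of points $\phi(H)\in H$, the conditional law given $\cH$ of
$t\mapsto\ep\phi(X_{t/\ep^2})$ converges as $\ep\to0$, in the local uniform topology, to that
of Brownian motion from $0$ with covariance matrix $\Sigma$.
\end{enumerate}
\end{thm}

Taking the cells to be the faces of an embedded planar map
gives~\cite[Theorems~1.5--1.7]{gms}. The version for walks on vertices and the uniformity in
the starting point~\cite[Theorems~1.11 and~3.10]{gms} are deduced there from
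Theorem~\ref{thm-main}, and we do not repeat those deductions. We also do not treat the
variant for primal/dual pairs~\cite[Theorem~1.13]{gms}, which has a different moment
hypothesis.

\subsection{Relation to earlier work}
\label{sec-earlier}

Theorem~\ref{thm-main} is an input in the proofs that the Tutte embeddings of certain random
planar maps converge to Liouville quantum gravity~\cite{gms-tutte,gms-voronoi}.
Holden~\cite{holden} recently used a slight generalization, with a weaker connectedness
hypothesis, to treat tree-weighted maps. For stationary conductances on $\Z^2$, the invariance
principle under the corresponding moment hypothesis is due to Biskup~\cite{biskup}.

Like~\cite{gms}, we use the classical method~\cite{kozlov,kv} of adding a \emph{corrector}
$\phi_\infty-\phi_0$ to the embedding so that the walk becomes a martingale. The obstacle is
that the environment is not stationary, whether it is seen from a fixed point or from the
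walker. In~\cite{gms} this is overcome by sampling a random dyadic system of squares, proving
a resampling property and tail triviality, and deducing a spatial ergodic theorem. The
corrector is then a limit of solutions of Dirichlet problems in dyadic squares. A second
dyadic system, together with two-sided walks and limits of reflected walks, yields an ergodic
theorem in time. Further arguments pass from dyadic squares and intervals to general ones. We
are not aware of an earlier proof which avoids these constructions.

None of them appears in Sections~\ref{sec-corrector} and~\ref{sec-convergence}, and no result
of~\cite{gms} is used. Three observations make this possible.
\begin{itemize}
\item Spatial averages do not need to converge. An upper bound which loses a constant factor
is enough, and it follows from one explicit mass transport (Lemma~\ref{lem-density}).
\item Functions of degree one form a Hilbert space under the specific Dirichlet energy. So the
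corrector is an orthogonal projection, as in the stationary case. It is approximated in energy
by functions bounded by a multiple of $\diam(H)$, which are automatically sublinear.
\item The law of the environment and the walk, weighted by $1/\tau(H_0)$, is shift invariant
when tested against functions of degree two (Lemma~\ref{lem-stationary}). The holding times
and the squared martingale increments both have degree two.
\end{itemize}

The other ideas are borrowed. The projection construction is standard for stationary
environments~\cite{mp,biskup}. Controlling the corrector on a grid and then applying the
maximum principle goes back to Berger and Biskup~\cite{bb}, and we choose the grid by the
averaging argument of~\cite[Section~2.4]{gms}. Recurrence is proved with a logarithmic test
function, much as in~\cite[Section~2.5]{gms}. Lemma~\ref{lem-transport} parallels standard
facts about unimodular networks~\cite{al}. Lemma~\ref{lem-density} is a weak analog of Wiener's
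maximal inequality~\cite{wiener}, and uses the geometry behind the Vitali covering lemma.
Proposition~\ref{prop-ergodic} is a ratio ergodic theorem of the type
in~\cite{hurewicz,co}; we prove it by Garsia's argument~\cite{garsia}, arranged as in the proof
of Birkhoff's theorem in~\cite[Section~4.1]{kh}. Beyond elementary facts, we quote only
Dirichlet's criterion for recurrence and the martingale central limit theorem, both of which
are also used in~\cite{gms}.

\subsection{Outline}

\noindent\textbf{Section~\ref{sec-corrector}} deals with the environment. We prove the density
bound, and use it to obtain parts (B) and (A) of Theorem~\ref{thm-main}.
\medskip

\noindent\textbf{Section~\ref{sec-convergence}} deals with the walk. We prove the ergodic
theorem along its path and deduce part (C).
\medskip

\noindent\textbf{Appendix~\ref{sec-other}} treats the other formulations of translation
invariance modulo scaling. It is not used in the rest of the paper.

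\subsection*{Basic notation}

We write $B_r(z)$ for the closed disk of radius $r$ about $z$, and $3B$ for the disk
concentric with $B$ with three times the radius. We identify $\C$ with $\R^2$ and write
$v\cdot w$ for the scalar product. For a function $u$ on $\cH$ and $H\sim H'$, we put
$\nabla u(H,H'):=u(H')-u(H)$. A function which is only defined on an almost sure event,
invariant under translation and scaling, is extended by zero; this does not affect its degree.

\section{The corrector and recurrence}
\label{sec-corrector}

In this section and the next we assume hypotheses~\ref{hyp-ergodic}--\ref{hyp-lines}. In
particular, the graph $\cH$ is a.s.\ infinite, connected, and locally finite.

\subsection{Mass transport for cells}
\label{sec-transport}

We first rewrite~\eqref{eqn-mtp} in terms of cells and rule out macroscopic cells. For a
function $f(H)$ of degree two, define its \emph{mean per unit area} by
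\[
\la f\ra=\la f(H)\ra:=\E\left[\frac{f(H_0)}{\area(H_0)}\right].
\]
Inside the brackets, $H$ is always the variable which is set equal to $H_0$.
Hypothesis~\ref{hyp-moment} says that $\la\pi\diam^2\ra$ and $\la\pi^*\diam^2\ra$ are finite.
Since $\pi+\pi^*\ge2$, so is $\la\diam^2\ra$.

\begin{lem} \label{lem-transport}
If $p(H,z)\ge0$ has degree zero, then
\begin{equation} \label{eqn-spread}
\E\Big[\sum_{H\in\cH}p(H,0)\Big]=\Big\la\int_\C p(H,z)\,dz\Big\ra .
\end{equation}
If $m(H,H')$ has degree two, and either $m\ge0$ or $\la\sum_{H'}|m(H,H')|\ra<\infty$, then
\begin{equation} \label{eqn-swap}
\Big\la\sum_{H'\in\cH}m(H,H')\Big\ra=\Big\la\sum_{H'\in\cH}m(H',H)\Big\ra .
\end{equation}
Finally, if a property of cells is invariant under translation and scaling and a.s.\ holds for
$H_0$, then a.s.\ it holds for every cell.
\end{lem}
\begin{proof}
The set $Z$ of points lying in more than one cell has zero area. Applying~\eqref{eqn-mtp} to
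$\ind_{\{w_0\in Z\}}|w_0-w_1|^{-2}$ shows that a.s.\ $0\notin Z$. We may therefore set
expressions involving $H_z$ to zero for $z\in Z$.

Now~\eqref{eqn-spread} is~\eqref{eqn-mtp} for $F=p(H_{w_0},w_1)/\area(H_{w_0})$. For $m\ge0$,
\eqref{eqn-swap} is~\eqref{eqn-spread} for $p(H,z)=m(H,H_z)/\area(H_z)$, and the signed case
follows by linearity. For the last assertion, let $m(H,H')$ be $\area(H)$ if the property fails
for $H$ and zero otherwise. The left side of~\eqref{eqn-swap} vanishes, hence so does the right.
\end{proof}

\begin{lem} \label{lem-small}
Almost surely, the following hold.
\begin{enumerate}[(i)]
\item Only finitely many cells have their centers in any given bounded set.
\item For each $w\in\C$ and $K>0$, only finitely many cells satisfy
$|w-\phi_0(H)|\le K\diam(H)$.
\item $\max_{H\in\cH(B_r(0))}\diam(H)=o(r)$ as $r\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Taking $p(H,z)=\ind_{\{\diam(H)>\ep|z-\phi_0(H)|\}}$ in~\eqref{eqn-spread} gives
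\[
\E\big[\#\{H:\diam(H)>\ep|\phi_0(H)|\}\big]\le4\ep^{-2}\la\diam^2\ra<\infty .
\]
So a.s., for each $\ep\in(0,1)$, all but finitely many cells satisfy
$\diam(H)\le\ep|\phi_0(H)|$. Consider such a cell. If its center is in $B_r(0)$, then
$H\subset B_{2r}(0)$, so local finiteness gives (i). If it satisfies the inequality in (ii) and
$K\ep\le1/2$, then $|\phi_0(H)|\le2|w|$, so (i) gives (ii). If it meets $B_r(0)$, then
$\diam(H)\le\ep(r+\diam(H))$, which gives (iii).
\end{proof}

\subsection{An upper bound for spatial averages}
\label{sec-density}

The next lemma is our substitute for a spatial ergodic theorem. The idea is that if large
disks of high density exist, then the mass can be spread out so that the density at the origin
is high as well.

\begin{lem} \label{lem-density}
Let $f(H)\in[0,\infty)$ have degree two. Almost surely,
\begin{equation} \label{eqn-density}
\limsup_{r\to\infty}\frac1{\area(B_r(0))}\sum_{H:\,|\phi_0(H)|\le r}f(H)\le64\la f\ra .
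\end{equation}
\end{lem}
\begin{proof}
Let $\mu$ be the measure which puts mass $f(H)$ at the center of each cell $H$. The left side
of~\eqref{eqn-density} equals $\limsup_{r\to\infty}\mu(B_r(z))/\area(B_r(z))$ for every $z$,
even if $r$ is restricted to the multiples of a fixed positive number. It is invariant under
translation and scaling, so it is a.s.\ equal to a constant $\theta\in[0,\infty]$. Fix
$\lambda<\theta$ and $N\in\N$.

For each cell $H$, let $k(H)$ be the least integer $k\ge1$ for which the disk
$B=B_{k\diam(H)}(\phi_0(H))$ satisfies $\mu(B)\ge\lambda\area(B)$. Call this disk $B(H)$, and
note that it contains $H$. Let
\[
\mathcal B:=\{B(H):k(H)\le N\}.
\]
By Lemma~\ref{lem-small}(ii), each point lies in $3B$ for only finitely many $B\in\mathcal B$.
If the center of a cell $H$ lies in some disk of $\mathcal B$, let $\rho(H)$ be the largest
radius of such a disk, and let $p(H,\cdot)$ be the density of a mass $f(H)$ spread uniformly
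over $B_{4\rho(H)}(\phi_0(H))$. For all other cells let $p(H,\cdot)=0$. Then $p$ has degree
zero, so $\E[\sum_Hp(H,0)]\le\la f\ra$ by~\eqref{eqn-spread}.

Suppose that $k(H_0)\le N$. Then some $B\in\mathcal B$ satisfies $0\in3B$. Choose one whose
radius $R$ is maximal. No disk $B'\in\mathcal B$ of radius $R'\ge2R$ can meet $B$, since its
center would be within distance $3R+R+R'\le3R'$ of the origin, contradicting maximality.
Hence every cell $H$ with center in $B$ satisfies
\[
R\le\rho(H)\le2R\qquad\text{and}\qquad|\phi_0(H)|\le4R\le4\rho(H),
\]
so that $p(H,0)\ge f(H)/(64\area(B))$. Summing over these cells gives
$\sum_Hp(H,0)\ge\lambda/64$. We conclude that $\lambda\,\P[k(H_0)\le N]\le64\la f\ra$. Let
$N\to\infty$ and then $\lambda\uparrow\theta$.
\end{proof}

\subsection{Construction of the corrector}
\label{sec-existence}

We obtain $\phi_\infty$ by minimizing the energy per unit area over perturbations of $\phi_0$.
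For $\C$-valued functions $\xi,\zeta$ of degree one on oriented edges, put
\[
(\xi,\zeta):=\Big\la\sum_{H'\sim H}\cc(H,H')\,\xi(H,H')\cdot\zeta(H,H')\Big\ra,
\qquad\|\xi\|^2:=(\xi,\xi).
\]
The functions of finite norm, modulo those of norm zero, form a real Hilbert space. Indeed,
the usual proof that $L^2$ is complete applies, because a pointwise limit of functions of
degree one (set to zero where it does not exist) has degree one.

Let $\mathcal G$ be the vector space of $\C$-valued functions $g(H)$ of degree one such that
$|g|\le K\diam$ for some deterministic $K$. By~\eqref{eqn-swap},
\[
\Big\la\sum_{H'\sim H}\cc(H,H')\big(\diam(H)+\diam(H')\big)^2\Big\ra
\le4\la\pi\diam^2\ra<\infty .
\]
Thus $\|\nabla g\|<\infty$ for $g\in\mathcal G$. Since adjacent cells intersect, the same bound
gives $\|\nabla\phi_0\|<\infty$.

\begin{prop} \label{prop-existence}
There is a random function $\phi_\infty:\cH\to\C$, a.s.\ discrete harmonic, such that
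$\phi_\infty(H_0)=0$, the gradient $\nabla\phi_\infty$ has degree one and finite norm, and
\begin{equation} \label{eqn-approx}
\inf_{g\in\mathcal G}\|\nabla(\phi_\infty-\phi_0-g)\|=0 .
\end{equation}
\end{prop}
\begin{proof}
Let $\xi$ be the projection of $\nabla\phi_0$ onto the orthogonal complement of
$\{\nabla g:g\in\mathcal G\}$. Choose $g_n\in\mathcal G$ with
$\sum_n\|\xi-\nabla(\phi_0+g_n)\|^2<\infty$. Almost surely, $\nabla(\phi_0+g_n)\to\xi$ on the
edges leaving $H_0$, and hence on all edges by Lemma~\ref{lem-transport}. Therefore $\xi$ is
antisymmetric and sums to zero around cycles. So $\xi=\nabla\phi_\infty$ for a unique
$\phi_\infty$ vanishing at $H_0$, and~\eqref{eqn-approx} holds.

It remains to show that $h(H):=\sum_{H'\sim H}\cc(H,H')\xi(H,H')$ vanishes. For
$g\in\mathcal G$, apply~\eqref{eqn-swap} to the function
$\cc(H,H')\,\xi(H,H')\cdot g(H')$ on edges, which satisfies the integrability condition by the
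Cauchy--Schwarz inequality. Since $\xi$ is antisymmetric, we get
\[
0=(\xi,\nabla g)=-2\la h\cdot g\ra .
\]
Take $g(H)=\diam(H)h(H)/|h(H)|$, with $g=0$ where $h=0$. This shows that a.s.\ $h(H_0)=0$, and
so a.s.\ $h\equiv0$ by Lemma~\ref{lem-transport}.
\end{proof}

\subsection{The corrector is sublinear}
\label{sec-sublinear}

Each $g\in\mathcal G$ is sublinear by Lemma~\ref{lem-small}(iii). We control the remainder
in~\eqref{eqn-approx} on a fine grid using Lemma~\ref{lem-density}, and fill in the grid using
the maximum principle.

\begin{prop} \label{prop-sublinear}
The function $\phi_\infty$ a.s.\ satisfies~\eqref{eqn-sublinear}.
\end{prop}
\begin{proof}
Fix $\ep$ with $1/\ep\in\N$. For $g\in\mathcal G$, put $\psi:=\phi_\infty-\phi_0-g$ and
$V(H):=\sum_{H'\sim H}|\nabla\psi(H,H')|$. The function $V\diam$ has degree two, and the
Cauchy--Schwarz inequality gives
\[
\la V\diam\ra\le\la\pi^*\diam^2\ra^{1/2}\,\|\nabla\psi\| .
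\]
By~\eqref{eqn-approx}, we can fix $g$ so that $64\area(B_3(0))\la V\diam\ra<\ep^2$. Let
$S:=[-2r,2r]^2$. By Lemmas~\ref{lem-small}(iii) and~\ref{lem-density}, a.s.\ for all large $r$
the cells of $\cH(S)$ have their centers in $B_{3r}(0)$ and
\begin{equation} \label{eqn-good-scale}
\sum_{H\in\cH(S)}V(H)\diam(H)\le\ep^2r^2,\qquad
\max_{H\in\cH(S)}\big(\diam(H)+|g(H)|\big)\le\ep r .
\end{equation}
Fix such an $r$.

\emph{Step 1: choosing a grid.} Let $L_y$ be the horizontal segment crossing $S$ at height $y$.
The set of $y$ for which $L_y$ meets a given cell $H$ has length at most $\diam(H)$, so
\[
\int_{-2r}^{2r}\sum_{H\in\cH(L_y)}V(H)\,dy\le\ep^2r^2 .
\]
Divide $[-2r,2r]$ into intervals of length $\ep r$. In each of them, pick a height at which the
integrand is at most its average over that interval. The values of the integrand at the chosen
heights sum to at most $\ep r$. Choose vertical segments in the same way, and let $\Gamma$ be
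the union of all of the chosen segments. Then $\sum_{H\in\cH(\Gamma)}V(H)\le2\ep r$.

Each horizontal segment meets each vertical one, so $\cH(\Gamma)$ is connected by
hypothesis~\ref{hyp-lines}. Summing along simple paths shows that any two values of $\psi$ on
$\cH(\Gamma)$ differ by at most $2\ep r$. Let $a$ be one of these values.
By~\eqref{eqn-good-scale},
\begin{equation} \label{eqn-on-grid}
|\phi_\infty(H')-a-w|\le3\ep r\qquad\text{for all } H'\in\cH(\Gamma)\text{ and } w\in H'.
\end{equation}

\emph{Step 2: filling in the grid.} Let $H\in\cH(B_r(0))$ and pick $z\in H\cap B_r(0)$. The
point $z$ lies in a closed rectangle $Q$ with $\partial Q\subset\Gamma$ and sides of length at
most $2\ep r$. Since $\diam(Q)\le3\ep r$, \eqref{eqn-on-grid} gives
$|\phi_\infty-a-z|\le6\ep r$ on $\cH(\partial Q)$. Any other cell of $\cH(Q)$ is contained in
$Q$, because it is connected, so all of its neighbors belong to $\cH(Q)$. The maximum principle
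for the subharmonic function $|\phi_\infty-a-z|$ now extends the bound to the finite set
$\cH(Q)$, which includes $H$. Thus
\[
|\phi_\infty(H)-\phi_0(H)-a|\le7\ep r\qquad\text{for all } H\in\cH(B_r(0)).
\]
Taking $H=H_0$ gives $|a|\le7\ep r+|\phi_0(H_0)|$. So the limit superior of the expression
in~\eqref{eqn-sublinear} is a.s.\ at most $14\ep$, and $\ep$ can be taken arbitrarily small.
\end{proof}

\subsection{Recurrence}
\label{sec-recurrence}

The \emph{energy} of a function $u$ on a network is the sum of $\cc|\nabla u|^2$ over all
edges. We use Dirichlet's criterion~\cite[Chapter~2]{lp}: a connected, locally finite network
is recurrent if there are finitely supported functions of arbitrarily small energy which equal
$1$ at a given vertex.

\begin{prop} \label{prop-recurrent}
Almost surely, the random walk on $\cH$ is recurrent.
\end{prop}
\begin{proof}
Let $e(H):=\sum_{H'\sim H}\cc(H,H')|\nabla\phi_0(H,H')|^2$, so that
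$\la e\ra=\|\nabla\phi_0\|^2<\infty$. Put $s:=3+|\phi_0|$ and $u:=\log\log s$. Assign each edge
to an endpoint at which $s$ is smallest. By the mean value theorem, the energy of $u$ is at most
\[
\sum_{H\in\cH}\frac{e(H)}{(s(H)\log s(H))^2}.
\]
By Lemma~\ref{lem-density}, the cells with $2^k\le s(H)<2^{k+1}$ a.s.\ contribute $O(k^{-2})$,
so $u$ has finite energy. The function $\max\{0,1-(u-u(H_0))/n\}$ equals $1$ at $H_0$, has
finite support by Lemma~\ref{lem-small}(i), and has energy $O(n^{-2})$.
\end{proof}

\section{Convergence to Brownian motion}
\label{sec-convergence}

Given $\cH$, the process $\phi_\infty(Y_n)$ is a martingale. We need to compare its quadratic
variation with the clock $T_n$ of~\eqref{eqn-clock}. Note that a.s.\ $T_n\to\infty$, since $Y$
returns to $H_0$ infinitely often.

\subsection{Ergodic averages along the walk}
\label{sec-walk}

From now on $\P$ denotes the joint law of $(\cH,Y)$. We write $P_H$ and $E_H$ for the law and
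expectation of the walk started at $H$ in a fixed configuration. Let $\sigma$ be the shift
which replaces $(Y_n)_{n\ge0}$ by $(Y_{n+1})_{n\ge0}$ and leaves $\cH$ unchanged. For a function
$G=G(\cH,Y)$ of degree two, define
\[
\E^*[G]:=\E\left[\frac{G}{\tau(H_0)}\right]=\big\la\pi(H)E_H[G]\big\ra .
\]
In particular, $\E^*[\tau(Y_0)]=1$.

\begin{lem} \label{lem-stationary}
If $G\ge0$ has degree two, then $\E^*[G\circ\sigma]=\E^*[G]$.
\end{lem}
\begin{proof}
By the Markov property and~\eqref{eqn-swap},
\[
\E^*[G\circ\sigma]=\Big\la\sum_{H'\sim H}\cc(H,H')E_{H'}[G]\Big\ra
=\Big\la\sum_{H'\sim H}\cc(H',H)E_H[G]\Big\ra=\E^*[G].\qedhere
\]
\end{proof}

Sums and maxima of functions of degree two again have degree two. This is why the following
classical argument works, even though we have no stationary probability measure.

\begin{prop} \label{prop-ergodic}
If $G$ is real-valued, has degree two, and satisfies $\E^*[|G|]<\infty$, then a.s.
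\[
\lim_{n\to\infty}\frac1{T_n}\sum_{j=0}^{n-1}G\circ\sigma^j=\E^*[G].
\]
\end{prop}
\begin{proof}
Write $G_n:=\sum_{j=0}^{n-1}G\circ\sigma^j$ and $A:=\{\sup_nG_n=\infty\}$. It is enough to prove
that
\begin{equation} \label{eqn-claim}
\E^*[G]<0\quad\Longrightarrow\quad\P[A]=0 .
\end{equation}
Indeed, applying~\eqref{eqn-claim} to $\pm\big(G-\E^*[G]\tau(Y_0)\big)-\delta\tau(Y_0)$ shows
that for each $\delta>0$, a.s.\ $|G_n-\E^*[G]T_n|\le\delta T_n+O(1)$.

We first check that $\P[A]\in\{0,1\}$. The event $A$ is invariant under $\sigma$. So, with
$q(H):=P_H[A]$, the Markov property and L\'evy's zero-one law give
\[
q(Y_n)=\P[A\mid\cH,Y_0,\dots,Y_n]\to\ind_A\qquad\text{a.s.}
\]
The walk visits every cell infinitely often, so a.s.\ either $q\equiv0$ or $q\equiv1$. The
event $\{q\equiv1\}$ is invariant under translation and scaling, and so has probability $0$ or
$1$.

Now let $W_N:=\max_{0\le n\le N}G_n$. These functions are non-negative, have degree two, and
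increase with $N$. By Lemma~\ref{lem-stationary}, $\E^*[W_N]\le N\E^*[|G|]<\infty$. Since
$W_{N+1}=\max\{0,G+W_N\circ\sigma\}$, the same lemma gives
\[
0\le\E^*[W_{N+1}-W_N]=\E^*[W_{N+1}-W_N\circ\sigma]=\E^*\big[\max\{G,-W_N\circ\sigma\}\big].
\]
The last integrand is bounded in absolute value by $|G|$, and on $A$ it converges to $G$. If
$\P[A]=1$, dominated convergence therefore yields $\E^*[G]\ge0$. This proves~\eqref{eqn-claim}.
\end{proof}

Let $n_t:=\min\{n:T_{n+1}>t\}$, so that $X_t=Y_{n_t}$. We record two consequences of
Proposition~\ref{prop-ergodic}. First take $G=\tau(Y_1)$, for which $\E^*[G]=1$ by
Lemma~\ref{lem-stationary}. The sum in the proposition is $T_{n+1}-\tau(Y_0)$, so a.s.\
$T_{n+1}/T_n\to1$. It follows that a.s., as $t\to\infty$,
\begin{equation} \label{eqn-holding}
T_{n_t}/t\to1\qquad\text{and}\qquad\max_{j<n_t}\tau(Y_j)=o(t).
\end{equation}
Next take $G=f(Y_0)/\pi(Y_0)$, where $f(H)$ has degree two and $\la|f|\ra<\infty$.
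Using~\eqref{eqn-holding}, we get
\begin{equation} \label{eqn-time-average}
\lim_{t\to\infty}\frac1t\sum_{j<n_t}\frac{f(Y_j)}{\pi(Y_j)}=\la f\ra\qquad\text{a.s.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm-main}}
\label{sec-proof}

We use the functional central limit theorem for martingale difference arrays in the following
special case.

\begin{thm}[{\cite[Theorem~VIII.3.33]{js}}] \label{thm-martingale}
Let $(M_n,\mathcal F_n)_{n\ge0}$ be a martingale in $\R^2$ with $M_0=0$ and square integrable
increments $\Delta_j=M_{j+1}-M_j$. Let $(n_t)_{t\ge0}$ be finite stopping times such that
$n_0=0$ and $t\mapsto n_t$ is non-decreasing and right continuous, with jumps of size one.
Suppose that for a deterministic matrix $\Sigma$ and each $\delta>0$,
\begin{equation} \label{eqn-lindeberg}
\frac1t\sum_{j<n_t}E\big[\Delta_j\Delta_j^{\mathsf T}\mid\mathcal F_j\big]\to\Sigma
\qquad\text{and}\qquad
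\frac1t\sum_{j<n_t}E\big[|\Delta_j|^2\ind_{\{|\Delta_j|^2>\delta t\}}\mid\mathcal F_j\big]\to0
\end{equation}
in probability as $t\to\infty$. Then $t\mapsto\ep M_{n_{t/\ep^2}}$ converges in law as
$\ep\to0$ to Brownian motion with covariance matrix $\Sigma$.
\end{thm}

The convergence is in the Skorokhod topology, which amounts to local uniform convergence since
the limit is continuous.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Parts (A) and (B) are Propositions~\ref{prop-recurrent} and~\ref{prop-sublinear}. For (C), we
condition on $\cH$ and apply Theorem~\ref{thm-martingale} to $M_n=\phi_\infty(Y_n)$, with the
filtration generated by $Y$. Each $M_n$ takes finitely many values. Each $n_t$ is a stopping
time, because $T_{n+1}$ is determined by $Y_0,\dots,Y_n$. We will show that the limits
in~\eqref{eqn-lindeberg} hold $\P$-a.s., and hence $P_{H_0}$-a.s.\ for almost every $\cH$.

\emph{Step 1: convergence of the martingale.} Write $\xi=\nabla\phi_\infty$ and define
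\[
\Sigma:=\Big\la\sum_{H'\sim H}\cc(H,H')\,\xi(H,H')\xi(H,H')^{\mathsf T}\Big\ra ,
\]
which is finite since $\|\xi\|<\infty$. The first limit in~\eqref{eqn-lindeberg}
is~\eqref{eqn-time-average}, applied to each entry. For the second, let $K\in\N$ and consider
the function of degree two
\[
f_K(H):=\sum_{H'\sim H}\cc(H,H')|\xi(H,H')|^2\,\ind_{\{|\xi(H,H')|^2>K\tau(H)\}} .
\]
By~\eqref{eqn-holding}, a.s.\ for each $\delta>0$ and all large $t$ we have
$K\tau(Y_j)\le\delta t$ for every $j<n_t$. The second expression in~\eqref{eqn-lindeberg} is
then at most $t^{-1}\sum_{j<n_t}f_K(Y_j)/\pi(Y_j)$, which tends to $\la f_K\ra$
by~\eqref{eqn-time-average}. By dominated convergence, $\la f_K\ra\to0$ as $K\to\infty$. Hence,
for almost every $\cH$, the process $t\mapsto\ep\phi_\infty(X_{t/\ep^2})$ converges in law to
Brownian motion with covariance matrix $\Sigma$.

\emph{Step 2: removing the corrector.} By~\eqref{eqn-sublinear} and
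Lemma~\ref{lem-small}(iii), a.s.\ for each $\delta\in(0,1/2]$ there is a finite
$D=D(\cH,\delta)$ such that
\begin{equation} \label{eqn-close}
|\phi_\infty(H)-z|\le\delta|z|+D\qquad\text{for all } H\in\cH\text{ and } z\in H .
\end{equation}
This implies $|\phi_\infty(H)-z|\le2\delta|\phi_\infty(H)|+2D$. So for each $T>0$,
\[
\sup_{t\le T}\big|\ep\phi(X_{t/\ep^2})-\ep\phi_\infty(X_{t/\ep^2})\big|
\le2\delta\sup_{t\le T}\big|\ep\phi_\infty(X_{t/\ep^2})\big|+2\ep D .
\]
By Step 1, the supremum on the right is tight under $P_{H_0}$ as $\ep\to0$. Since $\delta$ is
arbitrary, the left side tends to zero in probability. This gives the convergence in (C).

\emph{Step 3: non-degeneracy.} Suppose that $v\cdot\Sigma v=0$ for a unit vector $v$. Then
a.s.\ $v\cdot\xi$ vanishes on the edges leaving $H_0$, and so on all edges by
Lemma~\ref{lem-transport}. Thus $v\cdot\phi_\infty\equiv0$, which contradicts~\eqref{eqn-close}
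for $z=rv$ with $r$ large.
\end{proof}

\appendix

\section{Other definitions of translation invariance modulo scaling}
\label{sec-other}

Besides~\eqref{eqn-mtp}, the following three conditions appear in~\cite[Definition~1.2]{gms}.
\begin{enumerate}[(a)]
\item There are random finite cell configurations $\cH_n$, each covering a square or disk $U_n$
instead of $\C$, with the following property. If $z_n$ is uniform on $U_n$ given
$(\cH_n,U_n)$, then $C_n(\cH_n-z_n)\to\cH$ in law for some random $C_n>0$.
\item The same convergence holds with $\cH_n=\cH$, for some random squares or disks $U_n$ which
exhaust~$\C$.
\item Suppose $\C$ is partitioned into bounded blocks of positive area by a rule, depending on
$\cH$ and on extra randomness, which commutes in law with translations and dilations. For every
such rule, if $z$ is uniform on the block containing $0$, then $C(\cH-z)$ has the law of $\cH$
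for some random $C>0$.
\end{enumerate}
Here a sequence of configurations converges if, on disks of radii tending to $\infty$, its
cells and edges are matched with those of the limit by homeomorphisms of $\C$ tending uniformly
to the identity, and the conductances converge. We show that each condition
implies~\eqref{eqn-mtp}. The first argument adapts the proof that local limits of finite graphs
are unimodular~\cite{bs}. The second follows~\cite[Appendix~B]{gms}.
\medskip

\noindent\textbf{(a) or (b) $\Rightarrow$ \eqref{eqn-mtp}.}
Let $\ell(\cH,z)>0$ be the radius of the smallest closed disk about $z$ which contains a cell.
This function is continuous and has degree one. Let $\eta:(0,\infty)\to[0,1]$ be continuous with
compact support, and let $G\ge0$ be a bounded continuous function of a configuration and a unit
vector. With $s=|w_1-w_0|$, put
\[
F(\cH,w_0,w_1):=\frac1{s^2}\,\eta\Big(\frac s{\ell(\cH,w_0)}\Big)\,
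\eta\Big(\frac s{\ell(\cH,w_1)}\Big)\,G\Big(\frac{\cH-w_0}s,\frac{w_1-w_0}s\Big).
\]
Both $F(\cH,0,w)$ and $F(\cH,w,0)$ are at most $\|G\|_\infty|w|^{-2}\eta(|w|/\ell(\cH,0))$,
whose integral is a finite constant. So the two integrals in~\eqref{eqn-mtp} are bounded,
continuous, scale invariant functions of $\cH$. By Fubini's theorem,
\begin{equation} \label{eqn-finite-mtp}
\E\left[\int_{U_n}F(\cH_n,z_n,w)\,dw\right]=\E\left[\int_{U_n}F(\cH_n,w,z_n)\,dw\right].
\end{equation}

The number of cells of $C_n(\cH_n-z_n)$ meeting a fixed disk is tight, whereas the number of
cells of $\cH_n$ meeting $U_n$ tends to $\infty$ in probability. Hence
$C_n\diam(U_n)\to\infty$ in probability. Since $C_n\ell(\cH_n,z_n)$ is tight, we get
$\ell(\cH_n,z_n)/\diam(U_n)\to0$ in probability. As $z_n$ is uniform on a square or disk, both
integrands in~\eqref{eqn-finite-mtp} vanish outside $U_n$ with probability tending to $1$.
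Letting $n\to\infty$ gives~\eqref{eqn-mtp} for this $F$.

For fixed $\eta$, the two sides of~\eqref{eqn-mtp} are the integrals of $G$ against two finite
Borel measures on a metric space. These measures must coincide, so~\eqref{eqn-mtp} holds for
all measurable $G\ge0$. Now let $\eta\uparrow1$. Off the diagonal, every non-negative function
of degree $-2$ has the above form with $\eta\equiv1$. \qed
\medskip

\noindent\textbf{(c) $\Rightarrow$ (b).}
Let $s$ be uniform on $[0,1)$ and let $(\beta_j)_{j\in\Z}$ be uniform on $\{0,1\}^2$, all
independent of each other and of $\cH$. Consider the nested square grids with vertex sets
\[
2^s\Big(2^k\Z^2+\sum_{j<k}2^j\beta_j\Big),\qquad k\in\Z .
\]
Given $s$, each grid is uniformly distributed among its translates and determines the finer
ones. Since $s$ is uniform modulo $1$, the law of the family of grids is invariant under
translations and dilations. Almost surely, the grid squares containing $0$ increase to $\C$. For
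each $n$, the maximal grid squares which contain at most $n$ cells therefore form a partition as
in (c), and the blocks $U_n$ containing $0$ increase to $\C$. Applying (c) to these partitions
gives (b). \qed

\end{document}
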